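\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,booktabs,enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[square]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\Split}{\textup{\textsc{Split}}}

\title{A Tight Maximin Share Guarantee\\ under Subjective Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair division with \emph{subjective divisibility}, some agents benefit from any fraction of a good, while others benefit from the same good only if they receive all of it.
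Bei, Liu, and Lu, who introduced the model, showed that no more than $2/3$ of the maximin share (MMS) can be guaranteed, and conjectured that $2/3$ is always attainable.
This was known for at most four agents, and the best guarantee for an arbitrary number of agents was~$3/5$.
We prove the conjecture: every instance admits a $\frac23$-MMS allocation.
Moreover, such an allocation can be computed in polynomial time with no loss in the ratio, although maximin shares are NP-hard to compute.
Both results extend to heterogeneous divisible goods.
\end{abstract}

\section{Introduction}

A basic question in fair division is how much value can be promised to every agent at once.
When the resource is divisible, each of $n$ agents can obtain a $1/n$ fraction of her total value~\citep{Steinhaus49}.
For indivisible goods, the usual benchmark is the \emph{maximin share (MMS)} of \citet{Budish11}: the value of the worst bundle in the agent's best partition of the goods into $n$ bundles.
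It cannot always be met~\citep{KPW18}, but a $7/9$ fraction of it can~\citep{HZ25}.

Whether a good is divisible may depend on who uses it.
Half of a reservation of a laboratory instrument is useful to someone with many short measurements to take, and useless to someone with one long experiment.
\citet{BLL25} modelled this by letting each agent have her own \emph{subjective divisibility} over the goods.
They proved that for every $n\ge 2$ no ratio above $2/3$ can be guaranteed, that $2/3$ is attainable for $n\le 3$, and that $1/2$ is attainable for all~$n$.
They conjectured that the right answer is $2/3$ for all~$n$.

Two recent papers narrowed the gap.
\citet{BDLW26} obtained the ratio $5/9$ in general, and $2/3$ when $n\le4$ or when all goods have the same value.
\citet{Feige26} then raised the general ratio to~$3/5$.

The remaining difficulty is the following.
There may be fewer than $2n$ goods, none of which satisfies any agent by itself.
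Some goods must then be shared, and an agent who receives a part of a shared good needs a further good to go with it.
That further good may be one that other agents would have needed to share later.
\citet{Feige26} gives an instance on which an unfortunate sequence of such choices holds his algorithm to essentially~$3/5$.
This paper asks whether the sharing can be coordinated so that every agent receives $2/3$ of her maximin share, and whether this can be done efficiently.

\subsection{Our Results}

We answer both questions affirmatively.
For any number of agents, a $\frac23$-MMS allocation exists and can be found in polynomial time (Theorem~\ref{thm:main}).
The ratio is optimal for every $n\ge2$.
The algorithm does not need to know the maximin shares.
In comparison, without these values the previous best algorithm gives $3/5-\varepsilon$ in time polynomial in the input size and $1/\varepsilon$~\citep{Feige26}.

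\begin{center}
\begin{tabular}{@{}lcc@{}}
\toprule
& Ratio for every $n$ & Ratio $2/3$ attained for \\
\midrule
\citet{BLL25} & $1/2$ & $n\le3$ \\
\citet{BDLW26} & $5/9$ & $n\le4$ \\
\citet{Feige26} & $3/5$ & $n\le4$ \\
This paper & $2/3$ & all $n$ \\
\bottomrule
\end{tabular}
\end{center}

Our algorithm follows the outline of that of \citet{Feige26}, which is the closest earlier work.
It removes high-valued goods by the procedure of \citet{BLL25}, lets some agents share goods, and then runs a lone divider procedure in which no good may be cut.
If all remaining agents fail as dividers, each takes two of her divisible goods that no other remaining agent claims.
The idea of allowing the divider to fail and finishing in this way is Feige's.
Satisfying two agents with three goods, one of them shared, goes back to \citet{BLL25}, and \citet{BDLW26} select such pairs by a maximum matching when all goods have the same value.

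Three ingredients are new.
\begin{itemize}
\item We replace an agent's MMS partition by a one-parameter family of \emph{weight inequalities}.
They show that an agent who fails as a divider must have many goods that she is willing to share, even among three agents.
They also define an efficiently computable upper bound on the maximin share, and we guarantee $2/3$ of this bound.

\item We choose all sharing groups, of size two or three, before any of their members takes a further good.
A local search ensures that the unshared goods on which the other agents depend form pairwise disjoint sets.

\item An agent who is about to lose too many of these goods is served immediately.
Such a step is costly for everyone else, but it happens at most twice in the entire run, and the analysis has just enough room for it.
\end{itemize}

\subsection{Further Related Work}

Subjective divisibility generalizes the mixed-goods model of \citet{BLLLL21}, in which agents agree on which goods are divisible; maximin shares in that model were studied by \citet{BLLW21}.
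\citet{AHLZ26} consider divisible goods with more general non-linear valuations.

The lone divider method for many agents is due to \citet{Kuhn67}.
It was applied to maximin shares by \citet{KPW18}, formulated through envy-free matchings by \citet{AS22}, and adapted to sellable goods by \citet{FG26}.
Our dividers use bag filling in the style of \citet{GHSSY18} and \citet{GMT19}.
Weighting arguments are classical in bin packing~\citep{JDUGG74}.
When all goods are indivisible, one extreme member of our family of inequalities is the inequality behind the truncated proportional share of \citet{BEF22}.

\section{Preliminaries}

We use the model of \citet{BLL25}.
There is a set $N$ of $n$ agents and a set $M$ of $m$ goods, each good being an interval of unit length.
Agent~$i$ has a value $u_i(g)\ge0$ for each good~$g$, and regards $g$ as either \emph{divisible} or \emph{indivisible}.
A piece of $g$ of length $\lambda<1$ is worth $\lambda\cdot u_i(g)$ to her in the first case and $0$ in the second.
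A \emph{bundle} consists of a possibly empty piece of each good, and its value is the sum of the values of these pieces.
An \emph{allocation} $(A_i)_{i\in N}$ is a partition of the goods into $n$ bundles.
Utilities are monotone, so anything our algorithm leaves unallocated can be handed out arbitrarily.
In statements about running time, values are rational numbers given in binary.
We write $z^+\coloneqq\max\{z,0\}$.

\begin{definition}[$\alpha$-MMS]
The \emph{maximin share} of agent $i$ is
\[
\MMS_i\coloneqq\max_{(B_1,\dots,B_n)}\ \min_{1\le j\le n}u_i(B_j),
\]
where the maximum ranges over all partitions of the goods into $n$ bundles.
An allocation is \emph{$\alpha$-MMS} if $u_i(A_i)\ge\alpha\cdot\MMS_i$ for all $i\in N$.
\end{definition}

The upper bound of $2/3$ is due to \citet{BLL25}.
For completeness, here is a direct extension of their two-agent instance.

\begin{example}
\label{ex:upper}
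Let $n\ge2$ and $M=\{g_1,\dots,g_{2n-1}\}$.
Agent $i$ regards only $g_i$ as divisible.
She values $g_i$ and $n$ other goods at $1$, and the remaining $n-2$ goods at $1/2$.
By halving $g_i$ she can form $n$ bundles of value $3/2$.
In any allocation, each good gives positive value to at most one agent.
Hence some agent benefits from at most one good, and receives at most $2/3$ of her maximin share.
\end{example}

We also need the standard fact behind the lone divider method.

\begin{lemma}[\citealp{Kuhn67,AS22}]
\label{lem:matching}
Consider a bipartite graph between $r\ge1$ agents and $r$ bundles in which some agent is adjacent to every bundle.
One can find in polynomial time a non-empty matching such that no unmatched agent is adjacent to a matched bundle.
\end{lemma}

\begin{proof}
While some set of agents violates Hall's condition, delete this set and its neighbours.
There always remain at least as many bundles as agents, so the agent adjacent to every bundle is never deleted.
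At the end, match all remaining agents.
The deleted agents are adjacent only to deleted bundles.
\end{proof}

\section{Maximin Share Guarantee}

This section proves our main result.

\begin{theorem}
\label{thm:main}
For any number of agents with subjective divisibility, a $\frac23$-MMS allocation exists and can be computed in polynomial time.
\end{theorem}

Section~\ref{sec:weights} introduces the weight inequalities, and Section~\ref{sec:high} shows that they survive the removal of high-valued goods.
Section~\ref{sec:split} examines when an agent can form enough good bundles without cutting anything.
Section~\ref{sec:algorithm} presents the main algorithm and proves its correctness.
Running time and Pareto optimality are treated in Section~\ref{sec:computation}.

\subsection{Weight Inequalities}
\label{sec:weights}

Fix an agent $i$, a number $\mu\ge0$, and a parameter $t\in[\mu/3,\mu/2]$.
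The \emph{weight} of a good, or a piece of a good, $g$ with $u_i(g)=v$ is
\[
w_i^{\mu,t}(g)\coloneqq
\begin{cases}
v & \text{if the good is divisible for $i$,}\\
\min\{v,t\}+\bigl(\min\{v,\mu\}-(\mu-t)\bigr)^+ & \text{if the good is indivisible for $i$.}
\end{cases}
\]
The weight of a bundle is the sum of the weights of its pieces.
Thus an indivisible good weighs $v$ for $v\le t$, weighs $t$ for $t\le v\le\mu-t$, weighs $v-(\mu-2t)$ for $\mu-t\le v\le\mu$, and weighs $2t$ for $v\ge\mu$.
In particular, weight never exceeds value, and an indivisible good weighs at most~$2t$.

\begin{definition}[Admissible value]
A number $\mu\ge0$ is \emph{admissible} for agent $i$ if $w_i^{\mu,t}(M)\ge2tn$ for every $t\in[\mu/3,\mu/2]$.
\end{definition}

\begin{example}
Let $n=3$, and suppose that an agent values each of five goods at $0.9$ and regards $d$ of them as divisible.
For $\mu=1.5$ and $t=0.6$, the inequality reads $3+0.3d\ge3.6$.
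So $1.5$ is admissible only if $d\ge2$, which the total value alone does not reveal.
\end{example}

\begin{lemma}
\label{lem:admissible}
Every agent $i$ has a largest admissible value $\mu_i$.
It satisfies $\mu_i\ge\MMS_i$ and can be computed in polynomial time.
\end{lemma}

\begin{proof}
We first show that $\mu=\MMS_i$ is admissible.
Fix $t\in[\mu/3,\mu/2]$ and a partition into $n$ bundles of value at least $\mu$, and let $B$ be one of the bundles.
If $B$ contains an indivisible good of value at least $\mu$, or two indivisible goods of value greater than $t$, then it weighs at least~$2t$.
Otherwise at most one piece in $B$ weighs less than its value, and the difference is at most $\mu-2t$.
Again $B$ weighs at least~$2t$.
Proper pieces of indivisible goods weigh nothing, so the weights of the $n$ bundles sum to at most $w_i^{\mu,t}(M)$.
Hence $w_i^{\mu,t}(M)\ge2tn$.

Next, taking $t=\mu/2$ shows that every admissible $\mu$ is at most $u_i(M)/n$.
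For fixed $\mu$, the function $t\mapsto w_i^{\mu,t}(M)-2tn$ is continuous and piecewise linear, with breakpoints among the numbers $u_i(g)$ and $\mu-u_i(g)$ for $g\in M$.
It therefore suffices to test $2m+2$ values of $t$: the endpoints $\mu/3$ and $\mu/2$, and the point of $[\mu/3,\mu/2]$ nearest to each of these numbers.
Each test value is a continuous piecewise linear function of $\mu$ with at most three pieces.
So $\mu$ is admissible if and only if $2m+2$ explicit continuous piecewise linear functions, with $O(m)$ pieces each, are all non-negative at~$\mu$.
The set of admissible values is thus compact, and its maximum is the zero of a non-constant linear piece of one of these functions.
We can list and test all $O(m^2)$ candidates.
\end{proof}

We will give every agent $i$ a value of at least $\frac23\mu_i$.
Agents with $\mu_i=0$ are removed, which only weakens the inequalities required of the others.
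We scale the utilities of every other agent so that $\mu_i=3/2$, and write $w_i^t$ for $w_i^{3/2,t}$, where $t\in[1/2,3/4]$.
A bundle is \emph{acceptable} to an agent if she values it at least~$1$.
Our task is to give everyone an acceptable bundle.
An agent is \emph{active} until she receives one.

\subsection{Pre-processing High-Valued Goods}
\label{sec:high}

We begin with the procedure of \citet{BLL25}.
While some remaining good $g$ is acceptable to an active agent, every active agent who accepts $g$ marks its shortest prefix that she accepts.
An agent with the shortest marked prefix receives that prefix.
Whatever is left of $g$ is treated as a good from then on.
It is divisible for the agents who regarded $g$ as divisible, and is indivisible and worthless for the others.

\begin{definition}[Reduced instance]
An instance with agents $N$ and goods $M$ is \emph{reduced} if, for every $i\in N$, we have $u_i(g)<1$ for all $g\in M$, and
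\begin{equation}
\label{eq:invariant}
w_i^t(M)\ge2t\,|N|\qquad\text{for all }t\in[1/2,3/4].
\end{equation}
\end{definition}

\begin{lemma}
\label{lem:high}
After the pre-processing, the active agents and the remaining goods form a reduced instance.
\end{lemma}

\begin{proof}
The first condition is the stopping rule.
Inequality~\eqref{eq:invariant} holds initially by admissibility.
Each step removes one agent, so it suffices to show that an agent $i$ who stays active loses weight at most $2t$ in a step.
If $g$ is indivisible for $i$, all of $g$ weighs at most~$2t$.
If $g$ is divisible for $i$, then either $u_i(g)<1$ or the allocated prefix is no longer than her own.
In both cases the prefix weighs at most $1\le2t$.
\end{proof}

Until the end of Section~\ref{sec:algorithm}, the symbols $N$, $M$ and $n=|N|$ refer to this fixed reduced instance, and we assume $n\ge1$.
Taking $t=3/4$ in~\eqref{eq:invariant} gives
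\begin{equation}
\label{eq:total}
u_i(M)\ge 3n/2\qquad\text{for all }i\in N.
\end{equation}
A bundle is \emph{integral} if it consists of entire goods of the reduced instance.
A good $g$ is \emph{large} for agent $i$ if $u_i(g)>1/2$, and \emph{small} otherwise.
Any two large goods form an acceptable bundle.

\subsection{Integral Partitions and Shareable Goods}
\label{sec:split}

We first describe how an agent tries to partition a set of goods into acceptable integral bundles.

\begin{lemma}
\label{lem:split}
Let $i\in N$, $r\ge1$ and $Z\subseteq M$ satisfy $u_i(Z)\ge(3r-1)/2$.
From the viewpoint of agent $i$, let $\ell$ be the number of large goods in $Z$, let $s$ be the total value of the small goods in $Z$, and let $y$ be the highest value of a good in~$Z$.
Put $q\coloneqq2r-\ell$.
There is a polynomial-time procedure $\Split(i,Z,r)$ that either partitions $Z$ into $r$ integral bundles acceptable to $i$, or fails.
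If it fails, then
\begin{equation}
\label{eq:failure}
q\ge1,\qquad y>\frac34,\qquad\text{and}\qquad y+s<1+\frac{q-1}{2}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to find $r$ disjoint acceptable subsets of~$Z$.
If $\ell\ge2r$, we take $r$ pairs of large goods.
So assume $q\ge1$, and open $r$ bags.
If $\ell\le r$, put the large goods into distinct bags.
If $r<\ell<2r$, put each of the $q$ most valuable large goods into a bag by itself, and put the other $2(r-q)$ large goods in pairs into the remaining bags.

Suppose first that every bag is worth at most $3/2$.
Add small goods one at a time to bags that are not yet acceptable.
No bag ever exceeds $3/2$.
If the small goods ran out while some bag was unacceptable, we would have $u_i(Z)<\frac32(r-1)+1=(3r-1)/2$, a contradiction.
So the procedure succeeds.

Otherwise some pair is worth more than $3/2$, and one of its goods is worth more than $3/4$.
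Then each of the $q$ single goods is worth more than $3/4$, and the best of them has value~$y$.
The pairs are already acceptable.
If the last inequality in~\eqref{eq:failure} holds, we report failure.
Suppose instead that $s\ge\frac{q-1}{2}+1-y$.
Any set of small goods of total value at least $1/2$ has a subset of value in $[1/4,1/2]$: take one good of value at least $1/4$ if there is one, and otherwise collect goods until their value reaches $1/4$.
We can therefore extract $q-1$ such subsets in succession and leave value at least $1-y$.
These subsets complete the single bags other than the best one, and the leftover completes the best one.
\end{proof}

A failure of \Split{} turns out to force the existence of divisible goods of the following kind.

\begin{definition}[Shareable good]
A good $h\in M\setminus\{g\}$ is a \emph{companion} of $g$ for agent $i$ if $u_i(h)+u_i(g)/3\ge1$.
For an integer $k\ge0$, let
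\[
\tau(k)\coloneqq
\begin{cases}
3k+1&\text{if }n\ge2k+2,\\
3k&\text{otherwise.}
\end{cases}
\]
A good is \emph{$k$-shareable} for agent $i$ if it is divisible and large for her and has at least $\tau(k)$ companions for her.
Let $E_i(k)$ denote the set of these goods.
\end{definition}

Companions are counted in all of $M$, so the sets $E_i(k)$ do not change as goods are allocated.
Since $\tau$ is increasing, $E_i(k+1)\subseteq E_i(k)$.

The next lemma is the core of the analysis.
In its application, $X$ is the set of goods used to serve $a$ agents while sharing takes place, and $Y$ is the set of goods given to $b$ agents by the lone divider procedure.
The number $k$ counts the goods saved by sharing, compared with spending two goods per agent.

\begin{lemma}
\label{lem:key}
Let $k,a,b\ge0$ and $r\ge1$ be integers with $a+b+r=n$ and $a\le2k+1$.
Let $i\in N$, and let $(X,Y,Z)$ be a partition of $M$ into integral bundles with $|X|=2a-k$ and $u_i(Y)\le b$.
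Then:
\begin{enumerate}[label=(\roman*)]
\item $u_i(Z)\ge(3r-1)/2$;
\item if $\Split(i,Z,r)$ fails, then $n\ge2k+3$ and $|E_i(k+1)\cap(X\cup Z)|\ge k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $i$.
From $a\le2k+1$ we get both $|X|\le(3a+1)/2$ and $|X|\le3k+2$.
By~\eqref{eq:total},
\[
u(Z)\ge\frac{3n}{2}-\frac{3a+1}{2}-b\ge\frac{3r-1}{2},
\]
which proves~(i).

Now suppose that \Split{} fails, and let $q,s,y$ be as in Lemma~\ref{lem:split}, so that~\eqref{eq:failure} holds.
Put $n'\coloneqq a+r=n-b$.
Let $g^*\in Z$ be a good of value $y$; it is large.
Let $C$ consist of all goods of $X$ and all large goods of $Z$ other than $g^*$.
Then $X\cup Z$ is the disjoint union of $C$, $\{g^*\}$, and the small goods of $Z$, and
\begin{equation}
\label{eq:sizeC}
|C|=(2a-k)+(2r-q)-1=2n'-k-q-1.
\end{equation}

\emph{Step 1: Many goods are worth more than $3/4$.}
List the values of the goods in $C$, together with $q-1$ extra entries equal to $1/2$, in non-increasing order as $c_1\ge\dots\ge c_L$.
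Put $d\coloneqq n'-2k-2$.
By~\eqref{eq:sizeC}, we have $L=2n'-k-2=3k+2+2d$.
By~\eqref{eq:total} and~\eqref{eq:failure},
\begin{equation}
\label{eq:sum}
\sum_{j=1}^{L}c_j=u(X\cup Z)-(y+s)+\frac{q-1}{2}>\frac{3n}{2}-b-1=3k+2+\frac{3d+b}{2}.
\end{equation}
Every entry is below $1$, so the sum is at most $L$.
Comparing with~\eqref{eq:sum} gives $d>b$.
In particular $d\ge1$, and $n=2k+2+d+b\ge2k+3$.

The first $3k+2$ entries sum to at most $3k+2$.
By~\eqref{eq:sum}, the last $2d$ entries therefore have average greater than $3/4$.
Hence
\[
x\coloneqq c_{3k+3}\in(3/4,1).
\]
The first $3k+3$ entries exceed $1/2$, so they are values of goods in~$C$.
As $|X|\le3k+2$, one of these goods lies in $Z$, and so $y\ge x$.
Let $T$ consist of these $3k+3$ goods and $g^*$.
Then $|T|=3k+4$, and every good in $T$ is worth at least~$x$.

If $n\ge2k+4$, we can say more.
In this case $d+b\ge2$, which together with $d>b$ gives $d\ge2$.
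The four entries $c_{3k+3},\dots,c_{3k+6}$ are the largest of the last $2d$, so their average exceeds $3/4$.
Thus $x+3c_{3k+4}>3$.
In particular $c_{3k+4}>2/3$, so it is not an extra entry.
We conclude that
\begin{equation}
\label{eq:extra}
\text{if $n\ge2k+4$, then some good $h^*\notin T$ satisfies $u(h^*)+x/3>1$.}
\end{equation}

\emph{Step 2: Many goods are divisible.}
We use the weight inequality with
\[
t\coloneqq\frac32-x\in\Bigl(\frac12,\frac34\Bigr).
\]
Put $\beta\coloneqq x-t=2x-\frac32>0$, and note that $t-3(1-x)=\beta$.
Let $D$ be the set of divisible goods in $X\cup Z$ of value greater than~$t$.
Define
\[
\varphi(g)\coloneqq\min\{u(g),t\}+(u(g)-x)^+.
\]
A good $g\in(X\cup Z)\setminus D$ has weight exactly $\varphi(g)$, and a good $g\in D$ has weight $u(g)\le\varphi(g)+\beta$.

At most $3k+2$ goods of $C$ are worth more than $x$, so
\[
\sum_{g\in C}\varphi(g)\le t\,|C|+(3k+2)(1-x).
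\]
Since $y\ge x$, we have $\varphi(g^*)=t+y-x$.
The small goods of $Z$ contribute $s$ to the sum of~$\varphi$.
By~\eqref{eq:failure} and $t\ge1/2$,
\[
\varphi(g^*)+s<t+(1-x)+\frac{q-1}{2}\le qt+(1-x).
\]
Adding these bounds and using~\eqref{eq:sizeC}, we obtain
\begin{align*}
w^t(X\cup Z)&<t(2n'-k-1)+(3k+3)(1-x)+\beta|D|\\
&=2tn'+\beta\bigl(|D|-(k+1)\bigr).
\end{align*}
On the other hand, $w^t(Y)\le u(Y)\le b\le2tb$, so~\eqref{eq:invariant} gives $w^t(X\cup Z)\ge2tn'$.
Hence $|D|\ge k+2$.

\emph{Step 3: These goods are shareable.}
Let $g\in D$.
It is divisible, and it is large because $u(g)>t>1/2$.
Every $h\in T\setminus\{g\}$ is a companion of $g$, since
\[
u(h)+\frac{u(g)}{3}>x+\frac13\Bigl(\frac32-x\Bigr)=\frac12+\frac{2x}{3}>1.
\]
If $g\notin T$, this gives $3k+4\ge\tau(k+1)$ companions.
If $g\in T$, it gives $3k+3$ companions, which equals $\tau(k+1)$ unless $n\ge2k+4$.
In that last case $u(g)\ge x$, so the good $h^*$ from~\eqref{eq:extra} is one more companion.
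Therefore $D\subseteq E(k+1)$, which proves~(ii).
\end{proof}

\subsection{Any Number of Agents}
\label{sec:algorithm}

Lemma~\ref{lem:key} suggests a goal.
If sharing saves $k$ goods and uses at most $k$ goods of $E_i(k+1)$, then agent $i$ either succeeds as a divider or still has two goods of $E_i(k+1)$ available.
We also want these goods to be different for different agents.
We arrange this by planning all the sharing in advance.

\begin{definition}[Stable plan]
\label{def:plan}
A \emph{plan} is a set $\Pi\subseteq N\times M$ of pairs in which each agent occurs at most once and each good occurs zero, two, or three times.
The agents who occur are its \emph{sharers}, and the set $S$ of goods that occur is its set of \emph{shared goods}.
Its \emph{saving} is $k\coloneqq|\Pi|-|S|$.
The plan is \emph{valid} if $g\in E_i(k)$ for all $(i,g)\in\Pi$.
A valid plan is \emph{stable} if
\begin{enumerate}[label=(\alph*)]
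\item for every non-sharer $j$, no good of $E_j(k+1)$ has exactly two sharers; and
\item the sets $P_j\coloneqq E_j(k+1)\setminus S$, taken over the non-sharers $j$, are pairwise disjoint.
\end{enumerate}
\end{definition}

Given a stable plan, let $p\coloneqq|S|$, and let $p_3\le p$ be the number of goods with three sharers.
Then there are $2p+p_3$ sharers, and $k=p+p_3$.
We call a non-sharer $j$ \emph{protected} if $n\ge2k+3$ and $|E_j(k+1)|\ge k+2$.
By condition~(a), every protected agent $j$ satisfies
\begin{equation}
\label{eq:protected}
|E_j(k+1)\cap S|\le p_3\qquad\text{and hence}\qquad|P_j|\ge p+2.
\end{equation}

The pseudocode is given in Algorithm~\ref{alg:main}.
The set $Z$ holds the goods that are still available.
To \emph{serve} an agent with a bundle means that she receives it and becomes inactive, and that its goods are deleted from~$Z$.

\begin{algorithm}[t]
\caption{Acceptable Bundles for a Reduced Instance}
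\label{alg:main}
\DontPrintSemicolon
\KwIn{A reduced instance with agents $N$ and goods $M$.}
\KwOut{An acceptable bundle for every agent.}
Compute a stable plan $\Pi$, and let $S$, $p$ and the sets $P_j$ be as defined above.\;
$Z\gets M\setminus S$\;
\tcp{Stage 1: sharing}
\ForEach{$(i,g)\in\Pi$}{
  \While{agent $i$ is active}{
    Choose a good $h\in Z$ that is a companion of $g$ for $i$.\label{line:companion}\;
    \eIf{$h\in P_j$ for an active protected agent $j$ with $|P_j\setminus Z|=p$}{
      Serve $j$ with two goods of $P_j\cap Z$.\label{line:rescue}\;
    }{
      Serve $i$ with $h$ and her equal share (a half or a third) of $g$.\;
    }
  }
}
\tcp{Stage 2: lone divider; $r$ is the current number of active agents}
\While{$\Split(i,Z,r)$ succeeds for some active agent $i$}{
  Join each active agent to those of the $r$ resulting bundles that she accepts.\;
  Find a matching as in Lemma~\ref{lem:matching}, and serve each matched agent with her bundle.\;
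}
\tcp{Stage 3: two large goods each}
Serve each active agent $j$ with two goods of $P_j\cap Z$.\;
\end{algorithm}

\begin{theorem}
\label{thm:reduced}
On every reduced instance, Algorithm~\ref{alg:main} gives each agent an acceptable bundle.
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:reduced}}

The proof has three steps.
We show that
\begin{itemize}
\item a stable plan can be found (Lemma~\ref{lem:plan});
\item Stage~1 can be carried out, and takes few goods from each protected agent (Lemma~\ref{lem:stage1});
\item Stages~2 and~3 serve everyone else (Lemma~\ref{lem:finish}).
\end{itemize}

\begin{lemma}
\label{lem:plan}
A stable plan exists and can be computed in polynomial time.
\end{lemma}

\begin{proof}
We start from the empty plan, which is valid.
Suppose that the current plan is valid, has saving $k$, and is not stable.
Call a pair $(i,g)$ \emph{weak} if $g\notin E_i(k+1)$.

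If condition~(a) fails, some non-sharer $j$ has a good $g\in E_j(k+1)$ with exactly two sharers, and we add $(j,g)$.
Otherwise condition~(b) fails, so two non-sharers $j,j'$ have a common good $g\in P_j\cap P_{j'}$, and we add $(j,g)$ and $(j',g)$.
In both cases we obtain a plan with saving $k+1$, and no added pair is weak.

If the new plan has no weak pair, it is valid and we keep it.
Otherwise we delete one weak pair, and if this leaves its good with a single sharer, we delete that sharer's pair too.
Either way the saving drops by exactly one, back to~$k$.
The resulting plan is valid because $E_j(k+1)\subseteq E_j(k)$ for all $j$, and it has fewer weak pairs than the plan we started with.

Each iteration thus either increases the saving, or keeps the saving and decreases the number of weak pairs.
Both quantities lie between $0$ and $n$, so we reach a stable plan after $O(n^2)$ iterations.
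\end{proof}

\begin{lemma}
\label{lem:stage1}
Stage~1 can be carried out.
It serves all sharers, and every agent it serves receives an acceptable bundle.
Let $a$ be the number of agents it serves, and let $X$ be the set $M\setminus Z$ at its end.
Then
\begin{enumerate}[label=(\roman*)]
\item $a\le2k+1$ and $|X|=2a-k$;
\item $|E_j(k+1)\cap X|\le k$ for every protected agent $j$ who is still active.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p=0$, then $k=a=0$ and $X=\emptyset$, and there is nothing to prove.
Assume $p\ge1$.
We call an execution of line~\ref{line:rescue} a \emph{rescue}.

Throughout the stage, every active protected agent $j$ satisfies
\begin{equation}
\label{eq:loss}
|P_j\setminus Z|\le p.
\end{equation}
Indeed, $P_j\subseteq Z$ initially.
The rescue of another agent does not touch $P_j$, by condition~(b) of Definition~\ref{def:plan}.
A sharer takes a good of $P_j$ only when $|P_j\setminus Z|<p$.
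By~\eqref{eq:protected} and~\eqref{eq:loss}, a rescue always finds two goods in $P_j\cap Z$.
Both are large for $j$, so she accepts them.
A sharer receives at least a third of a good that is divisible for her, together with a companion, so she accepts her bundle as well.

Next we bound the number $e$ of rescues performed up to any given moment.
When agent $j$ is rescued, $p$ goods of $P_j$ have been taken as companions by sharers.
At the time of the latest rescue, at most $2p+p_3-1$ sharers had been served.
Since the sets $P_j$ are disjoint,
\[
e\cdot p\le2p+p_3-1.
\]
As $p_3\le p$, this gives $e\le2$, and it gives $e\le1$ when $p_3=0$.
In all cases,
\begin{equation}
\label{eq:rescues}
e\le p_3+1.
\end{equation}

Now consider an execution of line~\ref{line:companion} for a pair $(i,g)$.
The goods outside $Z$ are the shared goods, the companions already taken, and the goods used in rescues.
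Not counting $g$, their number is at most
\[
(p-1)+(2p+p_3-1)+2e=3k-2+2(e-p_3).
\]
If $n\ge2k+2$, this is at most $3k<\tau(k)$ by~\eqref{eq:rescues}.
Otherwise no agent is protected, so $e=0$ and the number is at most $3k-2<\tau(k)$.
Since the plan is valid, $g$ has at least $\tau(k)$ companions for $i$, and one of them is in~$Z$.
Every iteration serves an agent, so the stage terminates with all sharers served.

At the end, $a=2p+p_3+e\le2k+1$ by~\eqref{eq:rescues}, and $|X|=3p+p_3+2e=2a-k$.
This proves~(i).
For an active protected agent $j$, inequalities~\eqref{eq:protected} and~\eqref{eq:loss} give
\[
|E_j(k+1)\cap X|=|E_j(k+1)\cap S|+|P_j\setminus Z|\le p_3+p=k,
\]
which proves~(ii).
\end{proof}

\begin{lemma}
\label{lem:finish}
Stages~2 and~3 can be carried out, and they give an acceptable bundle to every agent not served in Stage~1.
\end{lemma}

\begin{proof}
Let $a$ and $X$ be as in Lemma~\ref{lem:stage1}.
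Consider any moment at which the loop condition of Stage~2 is tested with $r\ge1$ active agents.
Let $b$ be the number of agents served so far in Stage~2, and let $Y$ be the set of goods they received.
Then $(X,Y,Z)$ is a partition of $M$ into integral bundles, and $a+b+r=n$.
An active agent $j$ was unmatched in all earlier iterations, so she accepts none of these $b$ bundles, and $u_j(Y)\le b$.
Together with Lemma~\ref{lem:stage1}(i), this shows that Lemma~\ref{lem:key} applies to every active agent.

By Lemma~\ref{lem:key}(i), every call to \Split{} meets the hypothesis of Lemma~\ref{lem:split}.
When a call succeeds, the calling agent accepts all $r$ bundles, so Lemma~\ref{lem:matching} applies.
At least one agent is then served, and all served agents accept their bundles.
Hence Stage~2 terminates.

Let $j$ be an agent who is active after Stage~2.
She is not a sharer, and $\Split(j,Z,r)$ fails.
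By Lemma~\ref{lem:key}(ii), we have $n\ge2k+3$, and $X\cup Z$ contains at least $k+2$ goods of $E_j(k+1)$.
In particular, $j$ is protected.
By Lemma~\ref{lem:stage1}(ii), at most $k$ of these goods are in $X$, so at least two are in~$Z$.
As $Z\cap S=\emptyset$, we obtain $|P_j\cap Z|\ge2$.
The sets $P_j$ are pairwise disjoint, and all goods of $P_j$ are large for~$j$.
Stage~3 therefore gives every remaining agent an acceptable bundle.
\end{proof}

Lemmas~\ref{lem:plan}, \ref{lem:stage1} and~\ref{lem:finish} together prove Theorem~\ref{thm:reduced}.

\subsection{Computation and Economic Efficiency}
\label{sec:computation}

We now return to the original instance and assemble the parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the values $\mu_i$ by Lemma~\ref{lem:admissible}.
Agents with $\mu_i=0$ have $\MMS_i=0$ and need nothing.
Scale the utilities of the others, pre-process the high-valued goods, and run Algorithm~\ref{alg:main} on what remains.
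By Lemma~\ref{lem:high} and Theorem~\ref{thm:reduced}, each of these agents receives an acceptable bundle.
In the original units, $u_i(A_i)\ge\frac23\mu_i\ge\frac23\MMS_i$ for every agent~$i$.

The pre-processing has at most $n$ steps.
Each step removes an entire good, or a piece whose length is the reciprocal of the recipient's scaled value for the original good.
So all numbers have polynomial size.
The sets $E_i(k)$ are found by counting companions, and a stable plan is found by Lemma~\ref{lem:plan}.
Every iteration of Stages~1 and~2 takes polynomial time and serves at least one agent, and Stage~3 is immediate.
\end{proof}

An allocation is \emph{Pareto optimal} if no other allocation makes some agent better off and no agent worse off.
As \citet{BLL25} observed, MMS approximations are preserved by Pareto improvements.

\begin{corollary}
For any number of agents, some $\frac23$-MMS allocation is Pareto optimal.
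\end{corollary}

\begin{proof}
Describe an allocation by the fraction of each good that each agent receives.
Utilities are upper semicontinuous in these fractions.
Hence the $\frac23$-MMS allocations form a compact set, which is non-empty by Theorem~\ref{thm:main}, and the sum of utilities attains a maximum on it.
A maximizer admits no Pareto improvement.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the optimal MMS approximation ratio under subjective divisibility is exactly $2/3$ for every $n\ge2$, and that it can be achieved in polynomial time.
Appendix~\ref{app:cakes} extends the result to heterogeneous divisible goods.

The allocation that our algorithm computes need not be Pareto optimal, and we do not know whether a Pareto optimal $\frac23$-MMS allocation can be found efficiently.
It would also be interesting to know whether the ratio $2/3$ can be combined with the envy-based notion EF1M studied by \citet{BLL25}.

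\appendix

\section{Heterogeneous Divisible Goods}
\label{app:cakes}

\citet{BLL25} also consider the setting in which an agent values the pieces of each of her divisible goods by integrating a density function.
An algorithm accesses the densities through the queries of \citet{RW98}.
An evaluation query returns the value of an interval, and a cut query returns the shortest interval that starts at a given point and has a given value.

\begin{corollary}
With heterogeneous divisible goods, a $\frac23$-MMS allocation exists for any number of agents.
It can be found with $O(nm+n^2)$ queries and polynomially many arithmetic operations.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:admissible} uses only that value is additive over the pieces of a divisible good.
The numbers $\mu_i$ depend only on the values of entire goods, which take at most $nm$ queries to obtain.
In each step of the pre-processing, the agents mark their prefixes and evaluate the remainder with $O(n)$ queries in total.
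Prefixes of a good are nested, so the proof of Lemma~\ref{lem:high} is unchanged.

Algorithm~\ref{alg:main} cuts only the shared goods.
Its analysis requires only that each sharer obtain at least a third of her value for her shared good.
A shared good has at most three sharers and is divisible for all of them.
We may therefore divide it by a proportional cake-cutting protocol~\citep{Steinhaus49,RW98}, which gives each of $c\le3$ agents at least $1/c$ of her value using $O(1)$ queries.
\end{proof}

\end{document}
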